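\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\title{Sharp Threshold for a Random Graph to be Universal\\ for Spanning Graphs of Large Girth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\alt}{alt}

\begin{document}
\maketitle

\begin{abstract}
Let $\cH^\ell(n,\Delta)$ be the family of $n$-vertex graphs with maximum degree at most $\Delta$ and girth at least $\ell$. We prove that for fixed $\Delta\ge3$ and $\eps>0$, and for $\ell\ge 11\log\log n$, the random graph $G(n,p)$ typically contains all members of $\cH^\ell(n,\Delta)$ simultaneously once
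$p\ge(1+\eps)(e/n)^{2/\Delta}$.
The constant is best possible: at density $(1-\eps)(e/n)^{2/\Delta}$ the expected number of copies of any one spanning $\Delta$-regular graph tends to zero. Thus the expectation threshold of Kahn and Kalai is the sharp threshold for the whole family. The bound on the girth is optimal up to the constant factor. The best previous bound, due to Campos, Morris, Morris and Riordan, was $p\ge n^{-2/\Delta+o(1)}$.
\end{abstract}

\section{Introduction}

The simplest reason for the binomial random graph $G(n,p)$ to miss a graph $H$ is that the expected number of copies of $H$, or of one of its subgraphs, is small. Much of the theory of random graphs measures how far this reason is from being the only one. If $H$ is $\Delta$-regular and has $n$ vertices, then the expected number of copies is at most $n!\,p^{\Delta n/2}$. So with high probability (whp) there is no copy when $p\le(1-\eps)p_0$, where
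\[
p_0:=(e/n)^{2/\Delta}.
\]

For a single graph $H$ the picture is by now quite precise. Riordan \cite{Ri} found the order of the threshold for many spanning graphs, and Johansson, Kahn and Vu \cite{JKV} found it for factors of strictly balanced graphs. Kahn and Kalai \cite{KK} conjectured that first moment bounds determine all thresholds up to a logarithmic factor. The fractional and integral forms of their conjecture for general increasing families were proved by Frankston, Kahn, Narayanan and Park \cite{FKNP} and by Park and Pham \cite{PP}. Sometimes nothing is lost at all. Call $p^*$ a \emph{sharp threshold} for a property if, for each fixed $\eps>0$, the property whp holds at density $(1+\eps)p^*$ and whp fails at density $(1-\eps)p^*$. Zhukovskii \cite{Zh} showed that $p_0$ is a sharp threshold for containing a given $\Delta$-regular graph from a wide class of well connected graphs. This settled a conjecture of Kahn, Narayanan and Park \cite{KNP} on the square of a Hamilton cycle.

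Far less is known if we ask that $G(n,p)$ be \emph{$\cH$-universal}, that is, contain all members of a family $\cH$ at once. The central example is the family $\cH(n,\Delta)$ of $n$-vertex graphs with maximum degree at most $\Delta$. Its study was started in \cite{ACKRRS} and continued in \cite{DKRR,FN}, and the subfamily of trees was settled by Montgomery \cite{Mo}. Let $\cH^\ell(n,\Delta)$ consist of the members of $\cH(n,\Delta)$ with girth at least $\ell$. Ferber, Kronenberg and Luh \cite{FKL} determined the order of the threshold for $\cH^\ell(n,2)$-universality for every fixed $\ell$; see \cite{CLZ} for recent work on trees and cycle factors. Their proof reduces the problem to polynomially many graphs.

For $\Delta\ge3$ the family has $n^{\Theta(n)}$ members, while a single isolated vertex already appears with probability about $e^{-np}$. Results on one graph therefore do not combine by a union bound. Recently Campos, Morris, Morris and Riordan \cite{CMMR} overcame this difficulty with a container theorem of Campos and Cheng \cite{CC}. They proved $\cH(n,\Delta)$-universality for $p\ge n^{-2/(\Delta+2)+\eps}$. When $\ell\to\infty$, their main theorem gives $\cH^\ell(n,\Delta)$-universality for $p\ge n^{-2/\Delta+\eps}$.

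In this paper we show that, for large girth, containing all the graphs costs asymptotically nothing more than the first moment bound for one of them.

\begin{theorem}\label{thm:girth}
Let $\Delta\ge3$ be fixed and let $11\log\log n\le\ell\le\frac12\log_\Delta n$. Then $(e/n)^{2/\Delta}$ is a sharp threshold for $G(n,p)$ to be $\cH^\ell(n,\Delta)$-universal.
\end{theorem}

\begin{remark}
The upper bound on $\ell$ only ensures that the family has nearly regular members. The lower bound has the correct order. By \cite{ES} there is a $\Delta$-regular graph with girth at least $\ell$ and $v=O(\Delta^\ell)$ vertices. The union of $k=\lfloor n/v\rfloor$ disjoint copies of it has at most $(n^vp^{\Delta v/2})^k/k!$ expected copies in $G(n,p)$. For $\ell\le\frac12\log_\Delta\log n$, universality therefore requires $p\ge p_0\exp(\Omega(\sqrt{\log n}))$.
\end{remark}

We prove a stronger statement, in which the girth may grow arbitrarily slowly. Let $\cH^\ell_\eta(n,\Delta)$ be the family of those $H\in\cH^\ell(n,\Delta)$ in which every subgraph on at most $\log^2n$ vertices has average degree at most $\Delta-\eta$. For example, this family contains all $\Delta$-regular graphs of girth at least $\ell$ and edge expansion at least $\eta$. Nothing is assumed about larger vertex sets, and $H$ need not be connected.

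\begin{theorem}\label{thm:main}
Let $\Delta\ge3$ and $\eta,\eps>0$ be fixed, and let $\ell=\ell(n)\to\infty$. Then $G(n,p)$ is whp $\cH^\ell_\eta(n,\Delta)$-universal, provided that $p\ge(1+\eps)(e/n)^{2/\Delta}$.
\end{theorem}

Because the constant is sharp, we also obtain a count of copies.

\begin{corollary}\label{cor:count}
Under the assumptions of Theorem \ref{thm:main}, whp $G(n,p)$ contains at least $e^{-o(n)}n!\,p^{\Delta n/2}$ copies of every $\Delta$-regular $H\in\cH^\ell_\eta(n,\Delta)$.
\end{corollary}

The outer frame of our proof is due to Campos, Morris, Morris and Riordan \cite{CMMR}. One sets aside a sparse random graph to deal with exceptional vertices. If the remaining edges miss $H$ with a probability too large for a union bound, then the copies of $H$ admit a cover of small weight. The local lemma then produces a copy that escapes this cover. Our task is to construct the cover while losing only a factor $1+o(1)$ in the density.

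The difficulty comes from nearly $\Delta$-regular subgraphs of $H$, which may occur at every scale. Such subgraphs can only be paid for by almost all of the random graph, whereas the minimal fragment argument of Park and Pham \cite{PP} splits the random graph into many thin rounds. We plant most of a nearly regular fragment in one dense round and only a sparse set of its edges in a thin round. We then show that these few edges essentially determine the others. To carry this out on an event of probability $e^{-n\log^2n}$, we tilt the rounds by small nested powers of the probability of missing $H$, through a recursion of the same form as the one in the Parisi functional \cite{Gu}. Adapting the Park--Pham argument to a conditioned random set, and comparing fragments with single blocked elements, are ideas of Campos and Cheng \cite{CC}.

Our theorem does not cover graphs with many short cycles. In particular it does not include the square of a Hamilton cycle, and it does not address the conjecture of \cite{FKL} on the full family $\cH(n,\Delta)$, where clique factors force a larger threshold. We expect that local obstructions of that kind are the only ones.

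\begin{conjecture}
Fix $\Delta\ge3$ and $\eps>0$. Whp $G(n,(1+\eps)p)$ contains every $\Delta$-regular $n$-vertex graph all of whose subgraphs with at least one edge have at least $n^{1+\eps}$ expected copies in $G(n,p)$.
\end{conjecture}

\subsection{Notation}

Logarithms are natural unless a base is shown. From now on we fix $\Delta,\eta,\ell$ as in Theorem \ref{thm:main} and $0<\eps\le1/10$, and we set
\[
\cH:=\cH^\ell_\eta(n,\Delta),\quad L:=\log n,\quad p:=(1+\eps)p_0,\quad \beta:=\frac{\eps}{100\Delta^2},\quad\delta:=L^{-1/2}.
\]
We assume that $n$ is large. All $O(\cdot)$ and $o(\cdot)$ terms are uniform over $H\in\cH$ and over the subgraphs under discussion.

We identify a subgraph $F$ with its edge set. Thus $|F|$ is its number of edges, $V(F)$ is the set of vertices incident with these edges, $v(F)=|V(F)|$, and $c(F)$ is its number of components. Connected subgraphs are nonempty. For $F$ of maximum degree at most $\Delta$ we write
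\[
\partial F:=\Delta v(F)-2|F|,\qquad \|F\|:=\partial F+\frac{v(F)}L,\qquad f(F):=v(F)-c(F)-\frac{2|F|}\Delta=\frac{\partial F}\Delta-c(F).
\]
All three quantities are additive over components. Our gains will have the form $n^{-\Omega(\|F\|)}$ and our losses the form $n^{o(\|F\|)}$. Note that $e^{o(v(F))}$ is such a loss, and that $|F|\le\Delta L\|F\|/2$.

We write $(n)_k=n(n-1)\cdots(n-k+1)$, so $(n)_k\ge(n/e)^k$. We often use the bound
\begin{equation}\label{eq:binom}
\sum_{i\le y}\binom xi\le L^y(1+1/L)^x\le L^ye^{x/L}.
\end{equation}
A family of nonempty sets \emph{covers} a family $\cF$ if every member of $\cF$ contains one of them.

\subsection{Organization of the Paper}

Section \ref{sec:tools} collects estimates for subgraphs of $H$, a lemma for handling exceptional vertices, and the statements of two Covering Lemmas. In Section \ref{sec:main} we deduce the results above. Appendix \ref{sec:prep} contains the facts on nearly regular subgraphs that the Covering Lemmas need, and Appendix \ref{sec:cover} proves these lemmas.

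\section{Tools and auxiliary results}\label{sec:tools}

\subsection{Probabilistic Tools}

We use the inequalities of Chernoff and Harris (see \cite{AS}) and the local lemma for random bijections. A \emph{canonical event} $A$ for a uniformly random bijection $\varphi:X\to Y$ prescribes the images of $|A|\ge1$ elements of $X$. It \emph{involves} these elements and their prescribed images. Lu and Sz\'ekely \cite{LS} showed that joining two canonical events whenever they involve a common element gives a negative dependency graph.

\begin{lemma}\label{lem:lll}
Given a family of canonical events, put $x(A)=e^{|A|/L}\Pr[A]$. Suppose that for each element of $X$ and of $Y$ the sum of $x(A)$ over the events involving it is at most $1/(4L)$. Then some bijection avoids all the events.
\end{lemma}

\begin{proof}
The product of $1-x(A')$ over the neighbours $A'$ of $A$ is at least $\exp(-2\cdot2|A|/(4L))=\Pr[A]/x(A)$. So the lopsided local lemma applies.
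\end{proof}

\subsection{Counting subgraphs and embeddings}

\begin{lemma}\label{lem:basic}
Let $H\in\cH$ and $F\subseteq H$.
\begin{enumerate}[(i)]
\item If $F$ is connected and $v(F)\le L^2$, then $f(F)\ge\partial F/(2\Delta^2)>\delta|F|$.
\item $f(F)\ge\partial F/(2\Delta^2)-v(F)/L^2$.
\item If $F$ is connected, then $\|F\|\ge1$ and $\|F\|\ge\min\{\eta v(F),L\}$.
\item If $F$ is connected, then $(e/n)^{v(F)-1}\le p^{|F|}n^{-5\beta\|F\|}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ be connected with $v\le L^2$ vertices. Then $\partial F\ge\eta v$. Also $\partial F\ge\Delta+1$: a tree has $\partial F=(\Delta-2)v+2\ge2\Delta-2$, and otherwise $v\ge\ell$. Hence $f(F)=\partial F/\Delta-1\ge\partial F/(\Delta^2+\Delta)$. This gives (i), and (iii) follows. Summing over components gives (ii), since at most $v(F)/L^2$ of them have more than $L^2$ vertices. For (iv), write
\[
(e/n)^{v(F)-1}=p^{|F|}(1+\eps)^{-|F|}(e/n)^{f(F)},
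\]
and use (ii) together with $|F|\ge v(F)/2$.
\end{proof}

\begin{lemma}\label{lem:subgraphs}
For $H\in\cH$ and $t\ge1$, each vertex lies in at most $L^{3t}$ connected subgraphs $F\subseteq H$ with $\|F\|\le t$.
\end{lemma}

\begin{proof}
Give each vertex of $H$ a list of $\Delta$ slots, holding its edges and possibly some blanks. Explore $F$ by breadth-first search, recording for each slot whether it holds an edge of $F$. The record determines $F$. It has length $\Delta v(F)$ and exactly $\partial F$ negative entries. By \eqref{eq:binom} there are at most $L^t$ records for each of the at most $2t^2L$ possible pairs $(v(F),\partial F)$.
\end{proof}

\begin{lemma}\label{lem:embeddings}
Let $H\in\cH$. A connected $F\subseteq H$ has at most $n^{o(\|F\|)}$ embeddings into $H$ in which the image of one vertex is prescribed. Consequently, any $F\subseteq H$ has at most $n^{c(F)+o(\|F\|)}$ embeddings into $H$.
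\end{lemma}

\begin{proof}
Choose an even $r\to\infty$ with $r\le\min\{\ell/10,\log\log L\}$. Distances are measured in $F$. Call a vertex \emph{deficient} if its degree in $F$ is less than $\Delta$; there are at most $\partial F$ such vertices. Let $Z$ be a maximal set of vertices at pairwise distance greater than $r$ that contains the prescribed vertex. The balls of radius $r/2$ around $Z$ are disjoint, and each contains a deficient vertex or has at least $2^{r/2}$ vertices. So $|Z|\le\partial F+2^{-r/2}v(F)$. Every vertex is within distance $r$ of $Z$. We can therefore order $Z$, starting at the prescribed vertex, so that each later vertex is within distance $2r+1$ of an earlier one. This leaves at most $\Delta^{(2r+2)|Z|}$ choices for the images of $Z$.

Suppose that no deficient vertex is within distance $r$ of $y$. The ball of radius $2r+1$ around $y$ is a tree. Two of its branches contain vertices at distance $r+1$ from $y$, and hence contain vertices of $Z$. So $y$ lies on a path of length at most $4r+2$ between two vertices of $Z$. Two vertices of $H$ are joined by at most one such path, so the image of $y$ is determined. There are at most $\Delta^{r+1}\partial F$ other vertices, and in breadth-first order each has at most $\Delta$ possible images. The logarithm of the total number of choices is $O(r|Z|+\Delta^{r+1}\partial F)=o(L\|F\|)$.
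\end{proof}

The following subgraphs are the ones that require the full density.

\begin{definition}
Put $f_\delta(F)=f(F)-\delta|F|$. A nonempty graph $K$ is \emph{tight} if $f_\delta(K)\le f_\delta(I)$ for all $I\subseteq K$.
\end{definition}

By additivity, each component $C$ of a tight graph is tight, and so $f(C)\le\delta|C|$. If $K\subseteq H\in\cH$ is tight, then Lemma \ref{lem:basic}(i) shows that all its components have more than $L^2$ vertices. In particular
\begin{equation}\label{eq:tight}
\|K\|\ge L,\qquad c(K)\le\|K\|/L .
\end{equation}
We may specify $K$ by the values $\lceil\|C\|\rceil$ of its components, one vertex in each component, and then the components themselves. By Lemma \ref{lem:subgraphs},
\begin{equation}\label{eq:tightcount}
H\text{ has at most }n^{o(t)}\text{ tight subgraphs }K\text{ with }\|K\|\le t.
\end{equation}

\subsection{Covering exceptional vertices with trees}

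The next lemma plays the role of the pre-embedding step in \cite{CMMR}. Large girth makes it elementary.

\begin{lemma}\label{lem:pre}
Whp $G_0\sim G(n,\eps p_0)$ has the following property. For all $H\in\cH$ and $B\subseteq[n]$ with $|B|\le n^{1-\beta/2}$, there are a set $P\subseteq V(H)$ with $|P|=O(|B|)$ and an embedding $\psi$ of $H[P]$ into $G_0$ such that:
\begin{enumerate}[(a)]
\item $B\subseteq\psi(P)$, and all $H$-neighbours of $\psi^{-1}(B)$ lie in $P$.
\item Suppose that a connected $F\subseteq H$ has $z\ge2$ vertices in $P$. If $F$ has no edge in $H[P]$, or if $v(F)>L^2$, then $z=o(\|F\|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Split $[n]$ into four nearly equal parts $V_1,\dots,V_4$. Whp all $A\subseteq[n]$ and all $i$ satisfy
\begin{equation}\label{eq:expand}
|N_{G_0}(A)\cap V_i|\ge\min\{n^{0.3}|A|,\,n/11\}.
\end{equation}
Indeed, it suffices to consider $|A|=a\le n^{0.7}/10$. The probability of a failure with this $a$ is at most $4n^{a+an^{0.3}}e^{-\eps p_0an/10}$, and $np_0\ge n^{1/3}$.

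{\bf Step 1.} A forest in $G_0$. Put $B_0=B$. For $i=1,\dots,4$ let $B_i$ be a maximal set $A\subseteq B_{i-1}$ with at most $\Delta|A|$ neighbours in $V_i\setminus B_{i-1}$. Then $B_i$ has at most $(\Delta+1)|B_{i-1}|$ neighbours in $V_i$. So \eqref{eq:expand} gives $|B_i|\le n^{-1/4}|B_{i-1}|$, and $B_4=\emptyset$. Say that the vertices of $B_{i-1}\setminus B_i$ have \emph{level} $i$. By maximality and Hall's theorem, we can give each of them $\Delta$ private neighbours in $V_i\setminus B_{i-1}$, its \emph{children}. No vertex has two parents, and a child either lies outside $B$ or has a lower level than its parent.

{\bf Step 2.} Scattered centres in $H$. Select each vertex of $H$ independently with probability $4n^{-\beta/2}$. Call a set of $j\ge2$ vertices \emph{crowded} if all of them are within distance $4$ of one connected $F\subseteq H$ with $\|F\|\le j\log L$. By Lemma \ref{lem:subgraphs} there are $n^{1+o(j)}$ such $F$, and each accounts for $\binom{O(jL\log L)}j=n^{o(j)}$ crowded $j$-sets. The expected number of crowded sets of selected vertices is thus at most $n^{1-\beta+o(1)}$. Deleting a vertex from each, we find at least $n^{1-\beta/2}$ \emph{centres} with no crowded subset. Their balls of radius $4$ are induced trees, and these trees are disjoint and mutually nonadjacent.

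{\bf Step 3.} The embedding. While $B$ has an unused vertex, take one of highest level and map a new centre to it. Whenever a vertex is mapped to some $u\in B$, map its unmapped neighbours to children of $u$. These children are still unused, because we treat higher levels first. The process stays within distance $4$ of the centre. This defines $P$ and $\psi$, and (a) holds.

For (b), if $F$ meets $j\ge2$ of the embedded trees, then $z=O(j)$ and $\|F\|>j\log L$. If $F$ meets only one, then $z=O(1)$. In this case either $v(F)>L^2$, or the union of $F$ and the tree contains a cycle, and then $v(F)\ge\ell-O(1)$. Either way $\|F\|\to\infty$ by Lemma \ref{lem:basic}(iii).
\end{proof}

\subsection{Covering lemmas}

The first lemma is a large deviation form of the Park--Pham theorem. It is a version of \cite[Conjecture 1.3]{CC} with polylogarithmic losses.

\begin{lemma}[Coarse Covering Lemma]\label{lem:coarse}
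Let $N$ be large, $R\ge\log^4N$ and $0<\pi\le1$. Let $\cF$ be a family of subsets of an $N$-element set. Suppose that a $\pi$-random subset contains no member of $\cF$ with probability at least $e^{-R}$. Then $\cF$ has a cover $\cG$ with
\[
\sum_{U\in\cG}\left(\frac\pi{\log^5N}\right)^{|U|}\le R\log^3N.
\]
\end{lemma}

The second lemma is our main tool. Its loss is measured by $\|U\|$ instead of by the number of edges. For a graph $U$ isomorphic to a subgraph of $H$, put
\[
w(U):=p^{|U|}n^{-3\beta\|U\|}.
\]

\begin{lemma}[Sharp Covering Lemma]\label{lem:sharp}
Let $H\in\cH$, and let $\cD$ be a decreasing family of graphs on $[n]$ with $\Pr[G(n,(1+\eps)p)\in\cD]\ge e^{-nL^2}$. Then there are a family $\cG$ of nonempty subgraphs of $K_n$, each isomorphic to a subgraph of $H$, and for each tight $K\subseteq H$ a set $\Sigma_K$ of injections $V(K)\to[n]$, such that:
\begin{enumerate}[(i)]
\item $\sum_{U\in\cG}v(U)w(U)\le n^{1-\beta/2}$.
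\item $|\Sigma_K|\le n^{-\beta\|K\|/2}(n)_{v(K)}$ for every tight $K\subseteq H$.
\item Let $\varphi:V(H)\to[n]$ be a bijection with $\varphi|_{V(K)}\notin\Sigma_K$ for all tight $K\subseteq H$. Then every $J\subseteq\varphi(H)$ with $J\notin\cD$ contains a member of $\cG$.
\end{enumerate}
\end{lemma}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\begin{proof}
Let $G_0\sim G(n,\eps p_0)$ and $G_1\sim G(n,(1+\eps)p)$ be independent. Their union can be coupled inside $G(n,(1+4\eps)p_0)$. Since $\eps$ is arbitrary, it suffices to show that the union is whp $\cH$-universal. Fix $G_0$ with the property in Lemma \ref{lem:pre}. There are $e^{O(nL)}$ graphs in $\cH$, so it is enough to prove that
\[
\Pr[H\not\subseteq G_0\cup G_1]<e^{-nL^2}\qquad\text{for each }H\in\cH.
\]
Suppose that this fails for some $H$.

{\bf Phase 1.} Finding a cover. Apply Lemma \ref{lem:sharp} to the family $\cD$ of graphs $Y$ for which $G_0\cup Y$ has no copy of $H$. Discard the members of $\cG$ that share an edge with $G_0$. Every bijection $\varphi:V(H)\to[n]$ has $\varphi(H)\setminus G_0\notin\cD$. Hence every $\varphi$ satisfies
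\begin{equation}\label{eq:either}
U\subseteq\varphi(H)\text{ for some }U\in\cG,\qquad\text{or}\qquad\varphi|_{V(K)}\in\Sigma_K\text{ for some tight }K\subseteq H.
\end{equation}
We shall construct a bijection that does neither.

{\bf Phase 2.} Removing the heavy vertices. Let $B$ be the set of $u\in[n]$ with $\sum_{U\in\cG:\,u\in V(U)}w(U)>1$. By Lemma \ref{lem:sharp}(i), $|B|\le n^{1-\beta/2}$. Take $P$ and $\psi$ from Lemma \ref{lem:pre}, and let $\varphi$ be a uniformly random bijection extending $\psi$. It is given by a random bijection between two sets of $n':=n-|P|=(1-o(1))n$ \emph{free} vertices.

We use two kinds of bad events, keeping only those of positive probability. For $U\in\cG$ and an embedding $\iota$ of $U$ into $H$, the event $A_{U,\iota}$ says that $\varphi\circ\iota$ is the identity on $V(U)$. For a tight $K\subseteq H$ and $\sigma\in\Sigma_K$, the event $A_{K,\sigma}$ says that $\varphi$ extends $\sigma$.

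Since $U$ is edge-disjoint from $G_0$, the graph $\iota(U)$ has no edge in $H[P]$. By Lemma \ref{lem:pre}(a), $U$ then has no vertex in $B$. Every bad event involves a free vertex; for $A_{K,\sigma}$ this follows from Lemma \ref{lem:pre}(b). So the bad events are canonical.

{\bf Phase 3.} Applying the local lemma. Define $x(A)$ as in Lemma \ref{lem:lll}.

First consider a tight $K$ with $v$ vertices, $z$ of them in $P$. Lemma \ref{lem:pre}(b) and \eqref{eq:tight} give $z=o(\|K\|)$. We have $(n)_k/(n')_k=e^{o(k)}$ for all $k\le n'$: each factor is $1+o(1)$ when $k\le n/2$, and the ratio is always at most $\binom n{|P|}=e^{o(n)}$. Therefore
\[
\sum_\sigma x(A_{K,\sigma})\le e^{v/L}\,n^{-\beta\|K\|/2}\,\frac{n^z(n)_{v-z}}{(n')_{v-z}}\le n^{-\beta\|K\|/3}.
\]
By \eqref{eq:tight} and \eqref{eq:tightcount}, these events contribute at most $1/n$ in total.

Next fix $U\in\cG$. Let $C$ be a component of $U$ with $v$ vertices, $z$ of them in $\psi(P)$. As $(n')_k\ge(n'/e)^k$, we can bound $x(A_{U,\iota})$ by a product over the components, in which $C$ contributes $(e/n)^{v-z}n^{o(\|C\|)}$. By Lemma \ref{lem:embeddings}, there are at most $n^{1+o(\|C\|)}$ choices for $\iota$ on $C$ if $z=0$, and at most $n^{o(\|C\|)}$ if $z\ge1$. If $z\ge2$, then $z=o(\|C\|)$ by Lemma \ref{lem:pre}(b). In every case the total contribution of $C$ is at most $(e/n)^{v-1}n^{o(\|C\|)}$. Lemma \ref{lem:basic}(iv) now yields
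\begin{equation}\label{eq:member}
\sum_\iota x(A_{U,\iota})\le p^{|U|}n^{-4\beta\|U\|}=n^{-\beta\|U\|}w(U).
\end{equation}
The bound improves by a factor $1/n$ if we prescribe $\iota$ on one vertex of a component with $z=0$.

A free vertex $u\in[n]$ is not in $B$. By \eqref{eq:member}, the events $A_{U,\iota}$ involving $u$ contribute at most $n^{-\beta}$.

Now let $y\in V(H)$ be free. By \eqref{eq:member} and Lemma \ref{lem:sharp}(i), all events with $\|U\|\ge2/\beta$ together contribute at most $1/n$. For each remaining event involving $y$, let $C$ be the component of $U$ whose image contains $y$. It has $O(1)$ vertices by Lemma \ref{lem:basic}(iii). The events in which $C$ avoids $\psi(P)$ contribute at most $n^{-1}\sum_Uv(U)w(U)\le n^{-\beta/2}$. In the other events, $U$ contains $\psi(y')$ for one of the $O(1)$ vertices $y'\in P$ close to $y$, and $\psi(y')\notin B$. These contribute $O(n^{-\beta})$.

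So the sum at each free vertex is $O(n^{-\beta/2})$. Lemma \ref{lem:lll} gives a bijection violating \eqref{eq:either}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:girth}]
By the Moore bound for irregular graphs \cite{AHL}, a graph with average degree at least $5/2$ and girth at least $\ell\ge11\log L$ has at least $(3/2)^{\ell/2-1}>L^2$ vertices. Hence $\cH^\ell(n,\Delta)=\cH^\ell_{1/2}(n,\Delta)$, and Theorem \ref{thm:main} gives the upper bound.

For the lower bound, take a $\Delta$-regular graph of girth at least $\ell$ on $O(\Delta^\ell)=O(\sqrt n)$ vertices \cite{ES}. Disjoint copies of it, with some isolated vertices, form a member of $\cH^\ell(n,\Delta)$ with $\Delta n/2-O(\sqrt n)$ edges. At density $(1-\eps)p_0$ its expected number of copies is at most $(1-\eps)^{\Delta n/2}e^{o(n)}\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:count}]
Let $G\sim G(n,p')$ with $p'\ge(1+\eps)p_0$. Theorem \ref{thm:main} holds for every fixed $\eps$, so universality holds whp at some density $p_1=(1+o(1))p_0$. Keep each edge of $G$ with probability $p_1/p'$. Whp $G$ is such that the resulting subgraph is universal with probability at least $1/2$. By Markov's inequality, such a $G$ has at least $\frac12(p'/p_1)^{\Delta n/2}$ copies of every $\Delta$-regular $H\in\cH$. Finally, $n!\,p_1^{\Delta n/2}=e^{o(n)}$.
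\end{proof}

\appendix
\section{Preparatory Lemmas}\label{sec:prep}

Throughout the appendices, $H\in\cH$ is fixed.

\subsection{Cores}

The function $v(F)-c(F)$ is the rank function of the graphic matroid, so $f_\delta$ is submodular on edge sets. Hence the subsets of a graph $T$ that minimize $f_\delta$ are closed under unions. Let $\core(T)$ be the largest of them. It is either empty or tight.

\begin{lemma}\label{lem:core}
Let $T$ be isomorphic to a subgraph of $H$, and let $K=\core(T)$.
\begin{enumerate}[(i)]
\item If $T'\subseteq T$, then $\core(T')\subseteq K$.
\item $|T\setminus K|\le L^{1/2}\|T\|$ and $\|K\|\le(1+o(1))\|T\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $K'=\core(T')$ we have $f_\delta(K\cup K')\le f_\delta(K)+f_\delta(K')-f_\delta(K\cap K')\le f_\delta(K)$, which gives (i). Both parts of (ii) follow from
\[
0\le\delta|T\setminus K|\le f(T)-f(K)\le\frac{\partial T-\partial K}\Delta+c(K),
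\]
since $c(K)\le v(T)/L^2$.
\end{proof}

\begin{lemma}\label{lem:hit}
Let $\rho=L^{-9/8}$ and $s=\lceil L^{3/4}\rceil$. Whp the union of $s$ independent $\rho$-random subsets of $E(H)$ meets every tight subgraph of $H$.
\end{lemma}

\begin{proof}
A connected tight subgraph $K$ with $k$ edges has $k\ge L^2$ and $\partial K\le\Delta(\delta k+1)$, so $\|K\|=O(\delta k)$. By Lemma \ref{lem:subgraphs} there are at most $n\exp(O(kL^{-1/2}\log L))$ such subgraphs. Each is missed with probability at most $\exp(-kL^{-3/8})$. Now sum over $k\ge L^2$.
\end{proof}

\subsection{Marked edges}

We next show that a copy of a tight graph, planted in $G(n,p)$, is essentially determined by a sparse set of its edges.

Let $b=\lceil L^{1/4}\rceil$. The edges of a tight $K\subseteq H$ can be partitioned into connected parts with between $b$ and $2\Delta b$ edges. To see this, take a rooted spanning tree of the line graph of each component, repeatedly cut off a minimal rooted subtree with at least $b$ nodes, and attach the remainder to an adjacent part. Choose one edge from each part, and call the resulting set $M_K$ the set of \emph{marks} of $K$. Then $|M_K|\le|K|/b$.

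Suppose that $M_K\subseteq I\subseteq K$. A part not contained in $I$ has an edge outside $I$ that meets $V(I)$, and there are at most $\partial I$ such edges. Hence
\begin{equation}\label{eq:marks}
|K\setminus I|\le2\Delta b\,\partial I.
\end{equation}

For an injection $\sigma:V(K)\to[n]$ and a graph $Y$ on $[n]$, let $\alt(K,\sigma,Y)$ be the number of injections $\sigma':V(K)\to[n]$ with $\sigma'(M_K)=\sigma(M_K)$ and $\sigma'(K)\subseteq Y\cup\sigma(K)$.

\begin{lemma}\label{lem:alt}
For every tight $K\subseteq H$ and every $\sigma$, we have $\E\alt(K,\sigma,G(n,p))\le n^{\beta\|K\|/4}$.
\end{lemma}

\begin{proof}
Classify $\sigma'$ by the set $I\supseteq M_K$ of edges of $K$ that it maps into $\sigma(K)$. Put $t=|K\setminus I|$ and $d=\partial I$. By Lemma \ref{lem:embeddings}, and since $p\le4n^{-2/\Delta}$, a given $I$ contributes at most
\[
n^{c(I)+o(\|I\|)}\,n^{v(K)-v(I)}\,p^t\le4^t\,n^{c(K)+f(K)-f(I)+o(\|I\|)}.
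\]
By \eqref{eq:marks}, $t=O(L^{1/4}d)$, so $4^t=n^{o(d)}$. Also $\|I\|\le d+\|K\|$ and $c(K)=o(\|K\|)$. Tightness and Lemma \ref{lem:basic}(ii) give, respectively,
\[
f(K)-f(I)\le\delta t=o(d)\qquad\text{and}\qquad f(K)-f(I)\le\|K\|-\frac d{2\Delta^2}.
\]
Average these two bounds with weights $1-\beta/5$ and $\beta/5$. By \eqref{eq:binom} and \eqref{eq:marks}, there are $n^{o(d+\|K\|)}$ sets $I$ with $\partial I=d$. So the expectation is at most
\[
\sum_{d\ge0}n^{\beta\|K\|/5-\beta d/(10\Delta^2)+o(d+\|K\|)}\le n^{\beta\|K\|/4}.\qedhere
\]
\end{proof}

\section{Proof of Covering Lemmas}\label{sec:cover}

\subsection{Coarse Covering Lemma}

\begin{proof}[Proof of Lemma \ref{lem:coarse}]
Put $\Lambda=\log N$, $k_0=\lceil\Lambda^4\rceil$, $u=\pi/k_0$ and $q=\pi/\Lambda^5\le e^{-10}u$. The \emph{weight} of a family $\cG$ is $\sum_{U\in\cG}q^{|U|}$. Call a family \emph{$(m,k,R)$-avoidable} if its members are nonempty sets of size at most $m$, and the union of $k$ independent $u$-random sets contains none of them with probability at least $e^{-R}$. The given family is $(N,k_0,R)$-avoidable.

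\medskip\noindent{\bf Claim.} \emph{Let $\cF$ be $(m,k,R)$-avoidable, with $m\ge1$, $k\ge2$ and $R\ge\Lambda^4$. Put $r=\lceil m/\Lambda\rceil$ and $R'=R+\Lambda(R/k+1)$. Then $\cF$ is covered by $\cG\cup\cF'$, where $\cG$ has weight at most $4R'$ and $\cF'$ is $(m-r,k-1,R'+1)$-avoidable.}
\medskip

After at most $\Lambda^2+1$ applications of the claim we reach $m=0$, and the remaining family is empty. Each application multiplies the parameter $R$ by $1+O(\Lambda^{-3})$, so it never doubles. The total weight is at most $8R(\Lambda^2+1)\le R\Lambda^3$. It remains to prove the claim.

Let $W_1,\dots,W_k$ be independent $u$-random sets, and let $\mathcal E$ be the event that their union contains no member of $\cF$. Put $g(W)=\Pr[\mathcal E\mid W_1=W]$. Conditioning on $\mathcal E$ creates relative entropy at most $R$. Relative entropy with respect to a product measure is superadditive, so by symmetry $\E[\log(g(W_1)/\Pr[\mathcal E])\mid\mathcal E]\le R/k$. By Jensen's inequality,
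\[
\E\,g(W_1)^{1/\Lambda}=\Pr[\mathcal E]^{1/\Lambda}\;\E\Big[\big(g(W_1)/\Pr[\mathcal E]\big)^{1/\Lambda-1}\,\Big|\,\mathcal E\Big]\ge e^{-R/\Lambda-R/k}.
\]
Let $\nu$ be the law of $W_1$ reweighted in proportion to $g^{1/\Lambda}$. Call $W$ \emph{good} if $g(W)\ge e^{-R'}$. The density of $\nu$ is at most $1/e$ on the other sets, so $\nu(\text{good})\ge1/2$.

For a good $W$, let $\cF'(W)$ consist of the sets $J$ with $|J|\le m-r$ and $g(W\cup J)<N^{-2m}g(W)$. Given $W_1=W$, the probability that $\mathcal E$ holds and $W_2\cup\dots\cup W_k\supseteq J$ is at most $g(W\cup J)$. There are at most $N^m$ sets $J$. So $W_2\cup\dots\cup W_k$ avoids $\cF'(W)$ with probability at least $g(W)/2$, as the claim requires.

Let $\cG(W)$ consist of the inclusion-minimal sets of the form $S\setminus W$, $S\in\cF$, that contain no member of $\cF'(W)$. Then $\cG(W)\cup\cF'(W)$ covers $\cF$. Each $T\in\cG(W)$ has $g(W\cup T)=0$, so $|T|>m-r$. Split it as $T=A\cup D$ with $|A|=m-r$ and $1\le|D|\le r$, and put $Z=W\cup A$. Since $A\notin\cF'(W)$,
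\[
g(Z)\ge N^{-2m}g(W),\qquad\text{and so}\qquad\nu(Z)\ge e^{-2m}u^{m-r}\nu(W).
\]
By minimality, every member of $\cF$ inside $Z\cup D$ contains $A$, and there is such a member. Hence the map $(W,T)\mapsto(Z,D)$ is at most $2^m$-to-one. If at most $y$ sets $D$ occur with any one $Z$, then
\[
\sum_{W\text{ good}}\nu(W)\sum_{T\in\cG(W)}q^{|T|}\le y\,(2e^2)^m\,u^{-(m-r)}q^{m-r+1}.
\]

If $r\ge2$, then $r\le2m/\Lambda$. We may take $y=N^r\le e^{2m}$, and the right side is at most $1$. If $r=1$, then $m\le\Lambda$, and each $D$ is a single element that completes a member of $\cF$ when added to $Z$. If $y$ such elements occur with $Z$, then $(1-u)^y\ge g(Z)\ge e^{-R'-2\Lambda^2}$. So we may take $y=2R'/u$, and the right side is at most $2R'$. In both cases some good $W$ has $\cG(W)$ of weight at most $4R'$.
\end{proof}

\subsection{Sharp Covering Lemma}

Lemma \ref{lem:coarse} is already strong enough for graphs with empty core. The plan is to thin out the core in $s$ stages. Graphs for which a stage gets stuck will be counted by a switching argument.

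\begin{proof}[Proof of Lemma \ref{lem:sharp}]
Take $\rho$ and $s$ from Lemma \ref{lem:hit}, and put
\[
N=\binom n2,\qquad k=\lceil3L\rceil,\qquad q=p/L^2,\qquad\kappa=L^{-3},\qquad\theta=e^{-1/L}.
\]

{\bf Step 1.} A tilted process. Under the product measure, let $Y_0\sim G(n,p)$, and let $W_{i,j}\sim G(n,q)$ for $1\le i\le s+1$ and $1\le j\le k$, all independent. Write $W_{i,\le j}$ and $W_{i,<j}$ for the corresponding unions over the second index. Put $W_i=W_{i,\le k}$ and $Y_i=Y_{i-1}\cup W_i$. Since $(s+1)kq=o(p)$, we have $\Pr[Y_{s+1}\in\cD]\ge e^{-nL^2}$. Define
\[
g_{s+1}=\mathbf 1_{\cD},\qquad g_{i-1}(Y)=\big(\E\,g_i(Y\cup W_i)\big)^\kappa\quad(1\le i\le s+1).
\]
Each $g_i$ is decreasing and vanishes outside $\cD$. On $\cD$ it takes values in $[e^{-N},1]$, as one sees by considering the event $W_i=\emptyset$. As $x^\kappa\ge x$ on $[0,1]$, we have $\E g_0(Y_0)\ge e^{-nL^2}$.

Define a new measure $Q$ as follows. First sample $Y_0$ with density $g_0(Y_0)/\E g_0(Y_0)$. Then, for $i=1,\dots,s+1$ in turn, sample $(W_{i,j})_j$ with conditional density $g_i(Y_i)/g_{i-1}(Y_{i-1})^{1/\kappa}$. The history up to stage $i$ is supported on $Y_i\in\cD$, and its density with respect to the product measure is proportional to
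\begin{equation}\label{eq:density}
g_i(Y_i)\prod_{h<i}g_h(Y_h)^{1-1/\kappa}.
\end{equation}
Every factor except the first increases when edges are added.

Each conditional density is below $1/n$ with $Q$-probability at most $1/n$. So with $Q$-probability $1-o(1)$,
\begin{equation}\label{eq:margin}
-\log g_s(Y_s)^{1/\kappa}\le(2/\kappa)^{s+1}nL^2=n^{1+o(1)}.
\end{equation}

{\bf Step 2.} Forbidden sets. Put $\tau_i=\exp\lfloor\log g_i(Y_i)\rfloor$; it takes at most $N+1$ values. Call an edge set $J$ \emph{$i$-forbidden} if
\[
g_i(Y_i\cup J)<\theta^{|J|}\tau_i.
\]
No subset of $Y_i$ is $i$-forbidden, and every $J\notin\cD$ is $0$-forbidden.

Condition on the history up to stage $i-1$, and let $J$ be $(i-1)$-forbidden. Then
\[
\E_Q\,\frac{g_i(Y_i\cup J)}{g_i(Y_i)}=\left(\frac{g_{i-1}(Y_{i-1}\cup J)}{g_{i-1}(Y_{i-1})}\right)^{1/\kappa}\le\theta^{|J|/\kappa}.
\]
By Markov's inequality, $J$ fails to be $i$-forbidden with probability at most $e\,\theta^{(1/\kappa-1)|J|}\le e^{1-(L^2-1)|J|}$. There are at most $N^a$ sets of size $a\ge1$. So, with conditional probability at least $1-1/n$,
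\begin{equation}\label{eq:persist}
\text{every $(i-1)$-forbidden set is $i$-forbidden.}
\end{equation}

{\bf Step 3.} The sets $\Sigma_K$. For a tight $K\subseteq H$, let $\Sigma_K$ be the set of $\sigma$ with $\alt(K,\sigma,Y_0)>n^{\beta\|K\|}$. The density of $Y_0$ under $Q$ is decreasing, while $\alt$ is increasing. By Harris's inequality, the bound in Lemma \ref{lem:alt} also holds under $Q$. Thus $\E_Q|\Sigma_K|\le n^{-3\beta\|K\|/4}(n)_{v(K)}$. By Markov's inequality, \eqref{eq:tight} and \eqref{eq:tightcount}, conclusion (ii) holds with $Q$-probability $1-o(1)$.

{\bf Step 4.} Counting terminal graphs. An \emph{$(i,j,m)$-witness} for an edge set $T$ is an $(i-1)$-forbidden set $J\subseteq T\cup W_{i,\le j}$ with $|J\setminus W_{i,<j}|\le m$. Let $T\subseteq K_n$ be isomorphic to a subgraph of $H$. Call $T$ \emph{terminal} if the following hold for some $1\le i\le s$, $1\le j\le k$ and $m\le2|T|$.
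\begin{enumerate}[(T1)]
\item $T$ is disjoint from $Y_{i-1}\cup W_{i,\le j}$. It has an $(i,j,m)$-witness, and every such witness contains $T$.
\item $\core(T)=\sigma(K)$ for some tight $K\subseteq H$ and some $\sigma\notin\Sigma_K$.
\item For some $D\subseteq\sigma(K)$ with $|D|\le2\rho|K|$, the set $T\setminus D$ is not $i$-forbidden.
\end{enumerate}
A terminal graph has $\|T\|\ge L$. We claim that for every integer $t\ge L$,
\begin{equation}\label{eq:terminal}
\E_Q\sum_{T\text{ terminal},\ \lceil\|T\|\rceil=t}p^{|T|}\le n^{(\beta+o(1))t}.
\end{equation}
Polynomial factors are $n^{o(t)}$, so we may fix $i$, $j$ and $m$. Let $\omega$ be a history up to stage $i$, and let $T$ be terminal for $\omega$. Choose $K,\sigma,D$ as above, and partition $T$ into $D$,
\[
A:=\sigma(K)\setminus(\sigma(M_K)\cup D)\qquad\text{and}\qquad M:=T\setminus(A\cup D).
\]
We have $|T|=O(Lt)$ and $|D|=O(L^{-1/8}t)$. By Lemma \ref{lem:core}(ii) and the bound on the number of marks, $|M|=O(L^{3/4}t)$.

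Form a new history $\omega'$ by adding $A$ to $Y_0$ and adding $M$ to $W_{i,j}$. By (T1), this multiplies the product measure by at least $p^{|A|}q^{|M|}$. By (T3), it multiplies \eqref{eq:density} by at least $\theta^{|T|}/e$. Hence
\[
Q(\omega)\,p^{|T|}\le e\,\theta^{-|T|}(p/q)^{|M|}\,Q(\omega')\le n^{o(t)}Q(\omega').
\]
To prove \eqref{eq:terminal}, it remains to show that a given $\omega'$ arises from at most $n^{(\beta+o(1))t}$ pairs $(\omega,T)$. We use primes for the graphs of $\omega'$.

First specify $D$, the size $a=|A|$, and the value $\tau$ of $\tau_{i-1}$ in $\omega$. There are $n^{o(t)}$ choices. Using only these data and $\omega'$, pick a set $J'\subseteq W'_{i,\le j}\cup D$ with
\[
|J'\setminus W'_{i,<j}|\le m-a\qquad\text{and}\qquad g_{i-1}(Y'_{i-1}\cup J')<\theta^{|J'|+a}\tau.
\]
Such a set exists: take a witness for $T$ and remove $A$ from it. Conversely, $Y'_{i-1}=Y_{i-1}\cup A$ and $W'_{i,<j}=W_{i,<j}$, so for any such $J'$ the set $J'\cup A$ is an $(i,j,m)$-witness for $T$ in $\omega$. By (T1) it contains $T$. Therefore $M$ lies in the known set $J'\setminus W'_{i,<j}$, which has $O(Lt)$ elements. By \eqref{eq:binom} there are $n^{o(t)}$ choices for $M$.

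Next specify $K$ and the set $\sigma(M_K)\subseteq M\cup D$. By Lemma \ref{lem:core}(ii) and \eqref{eq:tightcount}, there are $n^{o(t)}$ choices. We now know the graph
\[
Y'_0\cup\sigma(M_K)\cup D=Y_0\cup\sigma(K).
\]
If one pair $(\omega,T)$ fits all the data, then the injection of any other such pair is counted by $\alt(K,\sigma,Y_0)$. By (T2) this leaves at most $n^{\beta\|K\|}\le n^{(\beta+o(1))t}$ choices for $\sigma$. Finally, $\sigma$ determines $A$, and with it $T$ and $\omega$. This proves \eqref{eq:terminal}.

Summing over $t\ge L$ and using Markov's inequality, we find that with $Q$-probability $1-o(1)$,
\begin{equation}\label{eq:cheap}
\sum_{T\text{ terminal}}p^{|T|}n^{-2\beta\|T\|}\le1.
\end{equation}

{\bf Step 5.} The family $\cG$. Fix a history up to stage $s$ that satisfies (ii), \eqref{eq:margin}, \eqref{eq:cheap}, and \eqref{eq:persist} for all $i\le s$. By \eqref{eq:persist} for $i=s+1$, the conditional $Q$-probability that $W_{s+1}$ contains no $s$-forbidden set is at least $1/2$. Under the product measure this probability is at least $\frac12g_s(Y_s)^{1/\kappa}\ge\exp(-n^{1+o(1)})$. The same bound holds for the subgraph $W_{s+1,1}\sim G(n,q)$. Lemma \ref{lem:coarse} gives a cover of the $s$-forbidden sets with
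\[
\sum_U(q/\log^5N)^{|U|}\le n^{1+o(1)}.
\]
Keep only those members that are isomorphic to subgraphs of $H$ and have empty core. They have $|U|\le L^{1/2}\|U\|$ by Lemma \ref{lem:core}(ii), so they satisfy $\sum_Up^{|U|}n^{-\beta\|U\|}\le n^{1+o(1)}$.

Let $\cG$ consist of these members and all terminal graphs. Since $\|U\|\ge1$ and $v(U)\le L\|U\|\le n^{\beta\|U\|}$, we obtain $\sum_{U\in\cG}v(U)w(U)\le1+n^{1-\beta+o(1)}$. This gives (i).

{\bf Step 6.} The covering property. Let $\varphi$ and $J$ be as in (iii). Let $D_1,\dots,D_s$ be independent $\rho$-random subsets of $\varphi(H)$. Starting from $J_0=J$, we try to construct sets $J_0\supseteq J_1\supseteq\dots\supseteq J_s$ such that $J_i$ is $i$-forbidden. All choices below are made by a fixed rule.

Given $J_{i-1}$, put $T_0=J_{i-1}$. For $j=1,\dots,k$, let $T_j$ be an inclusion-minimal subset of $T_{j-1}$ that has an $(i,j,|T_{j-1}|)$-witness. The set $T_{j-1}$ itself qualifies, using the previous witness, or $J_{i-1}$ when $j=1$.

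By minimality, every such witness $J^*$ for $T_j$ contains $T_j$, and $T_j$ avoids $W_{i,\le j}$. It also avoids $Y_{i-1}$, because deleting edges of $Y_{i-1}$ from an $(i-1)$-forbidden set leaves it forbidden. By \eqref{eq:persist}, $J^*$ is $i$-forbidden. As $Y_i\cup J^*=Y_i\cup T_j$ and $|T_j|\le|J^*|$, the set $T_j$ is $i$-forbidden too. In particular it is nonempty.

Since $2^k>N$, some $j$ has $|T_{j-1}|\le2|T_j|$. Then $T:=T_j$ satisfies (T1). Put $C_i=\core(T)$. If $T\setminus(C_i\cap D_i)$ is $i$-forbidden, call it $J_i$ and continue. Otherwise stop.

The graph $C_i$ depends only on $D_1,\dots,D_{i-1}$, and it is empty or has at least $L^2$ edges. By Chernoff's inequality, $|C_i\cap D_i|>2\rho|C_i|$ has probability at most $\exp(-\rho L^2/3)=o(1/s)$. Together with Lemma \ref{lem:hit}, this lets us fix $D_1,\dots,D_s$ so that $|C_i\cap D_i|\le2\rho|C_i|$ at every stage reached, and $D_1\cup\dots\cup D_s$ meets every tight subgraph of $\varphi(H)$.

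Suppose that the process stops at stage $i$. Then $C_i\ne\emptyset$, since $T$ itself is $i$-forbidden. Condition (T2) holds by the assumption on $\varphi$, and (T3) holds with $D=C_i\cap D_i$. So $T\subseteq J$ is terminal and belongs to $\cG$.

Otherwise we reach an $s$-forbidden set $J_s\subseteq J$. By Lemma \ref{lem:core}(i), $\core(J_s)\subseteq C_i\cap J_i$ for every $i$. So $\core(J_s)$ avoids every $D_i$ and must be empty. The set $J_s$ contains a member of the cover found in Step 5. By Lemma \ref{lem:core}(i) this member has empty core, so it belongs to $\cG$. This proves (iii).
\end{proof}

\end{document}
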